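\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newcommand{\CB}{\mathcal B}\newcommand{\CD}{\mathcal D}\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}\newcommand{\CL}{\mathcal L}\newcommand{\CN}{\mathcal N}
\newcommand{\CT}{\mathcal T}\newcommand{\CU}{\mathcal U}\newcommand{\CV}{\mathcal V}
\newcommand{\CW}{\mathcal W}\newcommand{\BE}{\mathbb E}\newcommand{\BF}{\mathbb F}
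\newcommand{\SP}{\mathscr P}\newcommand{\SM}{\mathscr M}\newcommand{\SN}{\mathscr S_{\CN}}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\xto}{\xrightarrow}
\newcommand{\ext}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\Rig}{\textup{(Rig$_n$)}}\newcommand{\Gen}{\textup{(Gen$_n$)}}
\DeclareMathOperator{\add}{add}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Extended hearts without cotorsion pairs]{Extended hearts without cotorsion pairs: abelian $n$-truncated localizations of triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mochizuki, Nakaoka and Ogawa proved that the heart of an $n$-cotorsion pair on a triangulated category $\CT$ is an abelian $n$-truncated category. This heart is the localization $\CT/\CN$ at an extension-closed subcategory $\CN$.

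We study $\CT/\CN$ for arbitrary extension-closed $\CN$. It is abelian $n$-truncated whenever $\CT=\add(\CN*\CN[1]*\cdots*\CN[n])$ and the extensions of degree at most $n$ between objects of $\CN$ are products of extensions of degree one. The second condition is always necessary, and the first is necessary if $\CN$ is functorially finite. For $n\ge2$ we also give a necessary and sufficient condition with no finiteness hypothesis. No enhancement of $\CT$ is used.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The heart of a $t$-structure \cite{BBD82} and the quotient by a $2$-cluster tilting subcategory \cite{KR07,KZ08} are both instances of Nakaoka's abelian heart of a cotorsion pair \cite{Nak11}. Ogawa \cite{Oga24} later freed this construction from the cotorsion pair. To any subcategory $\CN$ of a triangulated category $\CT$ which is closed under extensions and direct summands, he attached a relative extriangulated structure $\BE_\CN$ on $\CT$ and an extriangulated localization, which we denote by $\CT/\CN$. For functorially finite $\CN$, he proved that this localization is abelian exactly when $\CT=\CN*\CN[1]$.

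Higher versions of the two classical constructions were treated for algebraic triangulated categories by Mochizuki \cite{Moc25,Moc26}. Mochizuki, Nakaoka and Ogawa \cite{MNO26} introduced quasi-triangulated and abelian $n$-truncated categories. Their main theorem \cite[Theorem~2.4.15]{MNO26} says that the heart of an $n$-cotorsion pair $(\CU,\CV)$ on any triangulated category is abelian $n$-truncated. They also identified this heart with $\CT/\CN$ for $\CN=\add(\CU*\CV)$. In the converse direction, Zhang and Zhou \cite{ZZ26} considered functorially finite $\CN$ without self-extensions in degrees $1,\dots,n$. They showed that the suspension of $\CT/[\CN]$ satisfies $\Sigma^n=0$ only if $\CN$ is $(n+1)$-cluster tilting.

This article determines for which $\CN$ the conclusion of the theorem of Mochizuki, Nakaoka and Ogawa holds. Consider the following two self-dual conditions.
\begin{itemize}[leftmargin=4em]
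\item[\Rig] For $2\le k\le n$, every morphism $N\to N'[k]$ with $N,N'\in\CN$ is a composite $N\to N_1[1]\to\cdots\to N_{k-1}[k-1]\to N'[k]$ with all $N_i\in\CN$.
\item[\Gen] $\CT=\add(\CN*\CN[1]*\cdots*\CN[n])$.
\end{itemize}
The first occurs in Positselski's work on silly filtrations \cite[Appendix~B]{Pos11}. It allows $\CN$ to have arbitrary extensions of degree one.

\begin{introthm}[Theorems~\ref{thm:suff} and~\ref{thm:nec}]\label{A}
Let $\CN\subset\CT$ be closed under extensions and direct summands, and let $n\ge1$.
\begin{enumerate}
\item If $\CN$ satisfies \Rig\ and \Gen, then $\CT/\CN$ is an abelian $n$-truncated category.
\item If $\CT/\CN$ is abelian $n$-truncated, then \Rig\ holds. If moreover $\CN$ is functorially finite, then \Gen\ holds.
\end{enumerate}
\end{introthm}

For $n=1$ this is essentially Ogawa's theorem. Every $n$-cotorsion pair yields a subcategory satisfying both conditions, so part (1) contains \cite[Theorem~2.4.15]{MNO26} (Corollary~\ref{cor:cotorsion}). It is strictly more general. For example, the $n$-extended heart of coherent sheaves on a nodal cubic is the localization of the category of perfect complexes at a subcategory which satisfies both conditions and comes from no $n$-cotorsion pair (Example~\ref{ex:perf}). Part (2) gives a converse to the heart construction in the Krull--Schmidt, functorially finite case (Corollary~\ref{cor:converse}).

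Without finiteness, \Gen\ is not necessary (Example~\ref{ex:stone}). For $n\ge2$ the exact condition is as follows. Given a homological functor $H$ on $\CT$, put $H_i=H\circ[-i]$ and
\[
\CT_{\ge j}=\{X\mid H_iX=0\text{ for }0\le i<j\},\qquad
\CT_{<j}=\{X\mid H_iX=0\text{ for }j\le i<n\}.
\]

\begin{introthm}[Theorem~\ref{thm:criterion}]\label{B}
Let $\CN\subset\CT$ be closed under extensions and direct summands, and let $n\ge2$. Then $\CT/\CN$ is abelian $n$-truncated if and only if there is a homological functor $H$ from $\CT$ to an abelian category with the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $\CN=\CT_{\ge n}$, and $\BE_\CN(Z,X)=\{\delta\colon Z\to X[1]\mid H_0\delta=0=H_n\delta\}$ for all $X,Z$.
\item For $j\in\{1,n-1\}$, all morphisms from $\CT_{\ge j}$ to $\CT_{<j}$ factor through $\CN$, and every $X$ fits into a distinguished triangle $X'\to X\oplus N\to X''\xto{\delta}X'[1]$ with $X'\in\CT_{\ge j}$, $X''\in\CT_{<j}$, $N\in\CN$ and $\delta\in\BE_\CN(X'',X')$.
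\end{enumerate}
\end{introthm}

The existence of compatible pretriangulated and extriangulated structures, which is the first half of the theorem of \cite{MNO26}, requires neither \Rig\ nor \Gen.

\begin{introthm}[Theorem~\ref{thm:qt}]\label{C}
If $\CN\subset\CT$ is functorially finite and closed under extensions and direct summands, then $\CT/\CN$ is quasi-triangulated.
\end{introthm}

Section~\ref{sec:fact} shows that being quasi-triangulated is a property of an extriangulated category. The factorizations found in \cite[Proposition~1.2.7]{MNO26} suffice to construct the pretriangulated structure, and they determine it. Section~\ref{sec:loc} produces these factorizations in $\CT/\CN$ by means of two homological functors attached to $\CN$, and proves the three theorems.

\medskip
Throughout, $\CT$ is a skeletally small triangulated category; any triangulated category becomes one in a larger universe. Subcategories are full, additive and closed under isomorphisms. We write $[\CN]$ for the ideal of morphisms factoring through $\CN$, and $\CN_p^q=\CN[p]*\cdots*\CN[q]$. For a functor $F$ on $\CT$ we put $F_i=F\circ[-i]$ and $F^i=F\circ[i]$. A morphism is \emph{$F$-monic} or \emph{$F$-epic} if its image under $F$ is monic or epic. A \emph{triangle} in $\CT$ is always distinguished, and we often omit its last morphism.

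\section{Quasi-triangulated structures and factorizations}\label{sec:fact}

\subsection{Conventions for extriangulated categories}
Let $(\CB,\BF,\ft)$ be an extriangulated category \cite{NP19}. Besides the axioms, we use the following facts and their duals. Let $X\xto{f}Y\xto{g}Z\ext{\delta}$ be a $\ft$-triangle.
\begin{enumerate}[label=(E\arabic*)]
\item The sequence $\CB(-,X)\to\CB(-,Y)\to\CB(-,Z)\to\BF(-,X)\to\BF(-,Y)$ is exact \cite[Corollary~3.12]{NP19}.
\item Let $a\colon X\to X_1$, and let $X_1\xto{f_1}Y_1\xto{g_1}Z$ realize $a_*\delta$. There is $y\colon Y\to Y_1$ with $yf=f_1a$ and $g_1y=g$ such that $\binom{-a}{f}$ and $(f_1\ y)$ form a conflation \cite[Proposition~1.20]{LN19}. Thus the square is a weak pushout. Also, if $X\to0$ is an inflation, then so is every morphism out of $X$.
\item Let $X\xto{f'}Y'\xto{g'}Z'\ext{\delta'}$ be another $\ft$-triangle. There are $\ft$-triangles $Y'\xto{m}M\xto{e}Z\ext{f'_*\delta}$ and $Y\xto{m'}M\xto{e'}Z'\ext{f_*\delta'}$ with $m'f=mf'$, $em'=g$, $e'm=g'$ and $e^*\delta+e'^*\delta'=0$ (the dual of \cite[Proposition~3.15]{NP19}).
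\end{enumerate}

\begin{lemma}\label{lem:rot}
Let $L\to0\to K\ext{\omega}$ be a $\ft$-triangle.
\begin{enumerate}
\item The maps $h\mapsto h^*\omega$ and $a\mapsto a_*\omega$ give isomorphisms $\CB(-,K)\cong\BF(-,L)$ and $\CB(L,-)\cong\BF(K,-)$.
\item If $L\xto{f}Y\xto{g}Z\ext{h^*\omega}$ is a $\ft$-triangle, then so is $Y\xto{g}Z\xto{h}K\ext{-f_*\omega}$.
\item If $X\xto{u}Y\xto{q}L$ is a conflation and $f\colon Y\to Y'$ is such that $fu$ is an inflation, then $f$ is an inflation.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from (E1) and its dual.

(2) Apply (E3) to $h^*\omega$ and $\omega$. Then $e$ is invertible, so we may take $e=1$. This gives $m'=g$, and $e'=-h$ by (1).

(3) Apply (E3) to the inflations $u$ and $fu$. The first resulting $\ft$-triangle splits, so we obtain an inflation $\binom{f'}{q}\colon Y\to Y'\oplus L$ with $f'u=fu$. Since $f'-f$ factors through $q$, also $\binom{f}{q}$ is an inflation. Compose it with the inflation $Y'\oplus L\to Y'$.
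\end{proof}

A \emph{pretriangulated} structure \cite{BR07} consists of an adjoint pair $\Sigma\dashv\Omega$, a right triangulation $\vartriangleright$ and a left triangulation $\vartriangleleft$, subject to the following gluing axiom and its dual. Suppose that $X\xto{f}Y\xto{g}Z\xto{h}\Sigma X$ is in $\vartriangleright$, that $\Omega Z'\xto{e'}X'\xto{f'}Y'\xto{g'}Z'$ is in $\vartriangleleft$, and that $g'y'=zh$. If $a\colon X\to\Omega Z'$ is adjoint to $z\colon\Sigma X\to Z'$, then there is $x\colon Y\to X'$ with $xf=e'a$ and $f'x=y'g$.

\begin{definition}[{\cite[Section~1.2]{MNO26}}]\label{def:qt}
A pretriangulated structure, with counit $\varepsilon$, makes $(\CB,\BF,\ft)$ \emph{quasi-triangulated} if there are natural maps $\partial^+\colon\BF(Z,X)\to\CB(Z,\Sigma X)$ and $\partial^-\colon\BF(Z,X)\to\CB(\Omega Z,X)$ such that the following hold.
\begin{enumerate}[(a)]
\item The conflation realizing $\delta$ is completed to a right triangle by $\partial^+\delta$, and to a left triangle by $\partial^-\delta$.
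\item $\Sigma(\partial^-\delta)=-\partial^+\delta\circ\varepsilon_Z$.
\item The middle morphism of a right triangle is a deflation, and that of a left triangle is an inflation.
\end{enumerate}
A morphism $f$ is an \emph{$n$-epimorphism} if $\Sigma^{n-1}f$ is epic and $\Sigma^if$ is invertible for all $i\ge n$. The definition of an \emph{$n$-monomorphism} is dual. A quasi-triangulated category is \emph{abelian $n$-truncated} if $\Sigma^n=0$, its deflations are the $n$-epimorphisms, and its inflations are the $n$-monomorphisms.
\end{definition}

\begin{fact}[{\cite[Proposition~1.2.7, Lemmas~1.2.10 and~1.2.11]{MNO26}}]\label{fact:qt}
The following statements and their duals hold in a quasi-triangulated category.
\begin{enumerate}
\item Every morphism is a $1$-epimorphism followed by an inflation.
\item In a right triangle $X\xto{f}Y\to Z\to\Sigma X$, the morphism $f$ is an $n$-epimorphism if and only if $\Sigma^{n-1}Z=0$.
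\item If $\Sigma^n=0$, then every deflation is an $n$-epimorphism.
\end{enumerate}
\end{fact}

\subsection{Recognition of quasi-triangulated categories}

\begin{definition}
Let $\SP$ be the class of morphisms $p$ such that, whenever $ja=bp$ with $j$ an inflation, there is $c$ with $cp=a$ and $jc=b$. Define $\SM$ dually, using deflations. We say that $\CB$ \emph{has factorizations} if every morphism can be written as $ip$ with $p\in\SP$ and $i$ an inflation, and also as $me$ with $e$ a deflation and $m\in\SM$.
\end{definition}

The class $\SP$ is closed under composition. Taking $j=(0\to W)$ shows that its members are epic. To check that an epimorphism $p$ lies in $\SP$, it suffices to find $c$ with $cp=a$.

Until Theorem~\ref{thm:recognition}, assume that $\CB$ has factorizations.

\begin{lemma}\label{lem:cancel}
If $gf$ is an inflation, then so is $f$. If $gf$ is a deflation, then so is $g$.
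\end{lemma}
\begin{proof}
Write $f=ip$ as above. Lifting $p$ against $gf$ gives $c$ with $cp=1$. Since $p$ is epic, it is invertible. The second claim is dual.
\end{proof}

For each $X$, factor $X\to0$ to obtain $\lambda_X\colon X\to X^\ell$ in $\SP$ and a $\ft$-triangle $X^\ell\to0\to\Sigma X\ext{\omega_X}$. Then $\lambda_X$ is universal among morphisms from $X$ to objects $L$ for which $L\to0$ is an inflation. Hence $f\colon X\to Y$ induces $f^\ell$ with $f^\ell\lambda_X=\lambda_Yf$, and $f^\ell$ is invertible if $f\in\SP$. By Lemma~\ref{lem:rot}(1), the equations
\[
(\Sigma f)^*\omega_Y=f^\ell_*\omega_X,\qquad(\partial^+\delta)^*\omega_X=(\lambda_X)_*\delta\quad(\delta\in\BF(Z,X))
\]
define an additive functor $\Sigma$ which inverts $\SP$, and a natural transformation $\partial^+$. They give $\partial^+\omega_X=\Sigma\lambda_X$.

Let $\vartriangleright$ consist of the sequences isomorphic to a \emph{standard} one
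\begin{equation}\label{eq:std}
X\xto{ip}Y\xto{g}Z\xto{(\Sigma p)^{-1}\partial^+\delta}\Sigma X,
\end{equation}
where $p\colon X\to D$ is in $\SP$ and $D\xto{i}Y\xto{g}Z\ext{\delta}$ is a $\ft$-triangle.

\begin{lemma}\label{lem:core}
Let $X\xto{f}Y\xto{g}Z\ext{\delta}$ be a $\ft$-triangle and put $h=\partial^+\delta$. There are morphisms $y\colon Y\to Y_1$ in $\SP$ and $f_1\colon X^\ell\to Y_1$, and a $\ft$-triangle
\[
Y_1\xto{g_1}Z\xto{h}\Sigma X\ext{-(f_1)_*\omega_X},
\]
such that $yf=f_1\lambda_X$ and $g_1y=g$.
\end{lemma}
\begin{proof}
We first show that $h$ is a weak cokernel of $g$. We have $hg=\partial^+(g^*\delta)=0$. Write $g=jq$ with $q\in\SP$ and $j$ an inflation. By Lemma~\ref{lem:cancel} there is a $\ft$-triangle $L\xto{l}E\xto{j}Z\ext{\rho}$. The inflation $jl$ is zero, so $L\to0$ is an inflation by the same lemma, and $\lambda_L$ is invertible. By Lemma~\ref{lem:rot}(2), $\partial^+\rho$ is a weak cokernel of $j$. It is therefore a weak cokernel of $g$, as $q$ is epic. Applying (ET3)$^{\rm op}$ to $(q,1_Z)$ gives $x\colon X\to L$ with $\rho=x_*\delta$. Thus $\partial^+\rho=\Sigma x\circ h$, and the claim follows.

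Now realize $(\lambda_X)_*\delta$ by $X^\ell\xto{f_1}Y_1\xto{g_1}Z$ and take $y$ as in (E2). Lemma~\ref{lem:rot}(2) gives the stated $\ft$-triangle.

Suppose $\phi y=0$. Then $\phi f_1\lambda_X=0$, so $\phi f_1=0$ and $\phi=\psi g_1$ for some $\psi$. Since $\psi g=0$, the morphism $\psi$ factors through $h$, whence $\phi=0$. So $y$ is epic.

Finally let $ja=by$ with $j$ an inflation. Since $j(af)=(bf_1)\lambda_X$, there is $d$ with $d\lambda_X=af$. The weak pushout property gives $c$ with $cy=a$. Hence $y\in\SP$.
\end{proof}

\begin{proposition}\label{prop:right}
$(\CB,\Sigma,\vartriangleright)$ is a right triangulated category.
\end{proposition}
\begin{proof}
We check the duals of the axioms in \cite{BM94}. Every morphism begins a standard triangle, and the trivial triangles are standard.

\emph{Rotation.} In Lemma~\ref{lem:core}, the last morphism of the standard triangle of $g=g_1y$ is $-(\Sigma y)^{-1}\Sigma(f_1\lambda_X)=-\Sigma f$. This settles the case $p=1$ of \eqref{eq:std}. In general, $\Sigma p$ identifies the rotation of \eqref{eq:std} with that of the standard triangle of $i$.

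\emph{Morphisms.} Take standard triangles for $f=ip$ and $f'=i'p'$, and let $f'x=yf$. Lifting gives $d$ with $dp=p'x$ and $i'd=yi$. By (ET3) there is $z$ with $zg=g'y$ and $z^*\delta'=d_*\delta$. By naturality of $\partial^+$, the triple $(x,y,z)$ is a morphism of triangles.

In \eqref{eq:std}, $g$ is a weak cokernel of $ip$. By rotation, each $\CB(-,W)$ therefore turns right triangles into long exact sequences. It follows that
\begin{equation}\label{eq:P}
f\in\SP\iff f\text{ is epic and }\Sigma f\text{ is invertible}.
\end{equation}
Indeed, the right-hand side forces $Z=0$ in \eqref{eq:std}, so that $i$ is invertible.

\emph{Octahedra.} Take standard triangles $(f,g,h)$ and $(f',g',h')$ for $f=ip\colon X\to Y$ and $f'=i'p'\colon Y\to Y'$, coming from $\ft$-triangles $D\xto{i}Y\xto{g}Z\ext{\delta}$ and $D'\xto{i'}Y'\xto{g'}Z'\ext{\delta'}$. Write $p'i=i_1p_1$ with $p_1\in\SP$ and a $\ft$-triangle $D_1\xto{i_1}D'\xto{g_1}Z_1\ext{\delta_1}$. By (ET3) there is $q\colon Z\to Z_1$ with $qg=g_1p'$ and $q^*\delta_1=(p_1)_*\delta$. Compare the long exact sequences along $(p_1,p',q)$. The four and five lemmas show that $q$ is epic and that $\Sigma q$ is invertible. So $q\in\SP$ by \eqref{eq:P}.

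Now (ET4) gives $\ft$-triangles $D_1\xto{i'i_1}Y'\xto{g''}Z''\ext{\delta''}$ and $Z_1\xto{d_1}Z''\xto{z}Z'\ext{(g_1)_*\delta'}$ with
\[
d_1g_1=g''i',\qquad zg''=g',\qquad d_1^*\delta''=\delta_1,\qquad(i_1)_*\delta''=z^*\delta'.
\]
Put $d=d_1q$ and $h''=(\Sigma(p_1p))^{-1}\partial^+\delta''$. Then $(f'f,g'',h'')$ is standard. Naturality of $\partial^+$ gives
\[
dg=g''f',\qquad h''d=h,\qquad h'z=\Sigma f\circ h'',\qquad(\Sigma q)^{-1}\partial^+((g_1)_*\delta')=\Sigma g\circ h'.
\]
The last equation says that $(d,z,\Sigma g\circ h')$ is standard. This is the octahedral axiom.
\end{proof}

\begin{theorem}\label{thm:recognition}
An extriangulated category admits a quasi-triangulated structure if and only if it has factorizations. The structure is then unique up to isomorphism. Its right triangles are given by \eqref{eq:std}, its $1$-epimorphisms form the class $\SP$, and dually.
\end{theorem}
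\begin{proof}
\emph{Existence.} Suppose $\CB$ has factorizations. The dual construction gives $\kappa_Y\colon Y^r\to Y$ in $\SM$, $\ft$-triangles $\Omega Y\to0\to Y^r\ext{\omega^Y}$, a map $\partial^-$ with $(\partial^-\delta)_*\omega^Y=\kappa_Y^*\delta$, and a left triangulation $\vartriangleleft$. Conditions (a) and (c) of Definition~\ref{def:qt} hold by construction.

Each $z\colon\Sigma X\to Y$ is uniquely of the form $\kappa_Yz_0$, and each $a\colon X\to\Omega Y$ is uniquely of the form $a_0\lambda_X$. Declare $z$ and $a$ to be adjoint if
\[
z_0^*\omega^Y=-(a_0)_*\omega_X\quad\text{in }\BF(\Sigma X,\Omega Y).
\]
By Lemma~\ref{lem:rot}(1) this defines an adjunction $\Sigma\dashv\Omega$, and the definition is self-dual. For adjoint $z,a$ and $\delta\in\BF(Y,W)$ we get
\begin{equation}\label{eq:adj}
z^*\delta=(\partial^-\delta)_*z_0^*\omega^Y=-(\partial^-\delta\circ a_0)_*\omega_X.
\end{equation}
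Applying $\partial^+$ yields $\partial^+\delta\circ z=-\Sigma(\partial^-\delta\circ a)$. For $a=1$ this is condition (b).

It remains to check the gluing axiom, for standard triangles. If $f=ip$, replacing $z$ by $z(\Sigma p)^{-1}$ reduces us to the case $p=1$. If $g'=me$ with $m\in\SM$, then $z$ lifts along the monomorphism $m$, because $0\to\Sigma X$ is a deflation. This reduces us to the case $m=1$. So the two triangles come from $\ft$-triangles, with extensions $\delta$ and $\delta'$, and $e'=\partial^-\delta'$.

Apply (ET3)$^{\rm op}$ to $(y',z)$ and the $\ft$-triangle of Lemma~\ref{lem:core}. We obtain $x_1\colon Y_1\to X'$ with $f'x_1=y'g_1$ and $-(x_1f_1)_*\omega_X=z^*\delta'$. By \eqref{eq:adj} and Lemma~\ref{lem:rot}(1), $x_1f_1=e'a_0$. Hence $x=x_1y$ is as required. The other gluing axiom follows by duality.

\emph{Necessity.} Let a quasi-triangulated structure be given, and denote its data by primes. Let $p$ be a $1$-epimorphism, and suppose $ja=bp$ for a conflation $A\xto{j}B\xto{q}C$, with left triangle $\Omega'C\xto{e}A\to B\to C$. As $p$ is epic, $qb=0$, so $b=jc_0$. Then $a-c_0p=et$ for some $t$. Since $\Sigma'p$ is invertible, $t=t_1p$ by adjunction. Thus $(c_0+et_1)p=a$, and $p\in\SP$. By Fact~\ref{fact:qt}(1) and duality, $\CB$ has factorizations.

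Conversely, write a member of $\SP$ as a $1$-epimorphism followed by an inflation $i$. Lifting against $i$ shows that $i$ is invertible. So $\SP$ is the class of $1$-epimorphisms.

\emph{Uniqueness.} The morphism $\partial'^+\omega_X$ is invertible, by the long exact sequence of its right triangle. So $\theta_X=(\Sigma'\lambda_X)^{-1}\partial'^+\omega_X$ is a natural isomorphism $\Sigma\cong\Sigma'$, and $\theta\partial^+=\partial'^+$. For $f=ip$, there is a morphism $(p,1,z)$ from any $\vartriangleright'$-triangle on $f$ to the $\vartriangleright'$-triangle of a conflation on $i$. By the five lemma $z$ is invertible. Hence $\theta$ identifies $\vartriangleright$ with $\vartriangleright'$. The left structures agree dually. Finally, condition (b) for $\omega^Y$ determines $\varepsilon_{Y^r}$, and then naturality along $\kappa_Y$ determines $\varepsilon_Y$.
\end{proof}

In particular, being abelian $n$-truncated is a property of an extriangulated category.

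\section{Localization at an extension-closed subcategory}\label{sec:loc}

Fix a subcategory $\CN\subset\CT$ closed under extensions and direct summands, and an integer $n\ge1$.

\subsection{The localization and two homological functors}
Define two ideals containing $[\CN]$ by
\begin{align*}
\CJ(X,Y)&=\{f\mid yf\in[\CN]\text{ for all }y\colon Y\to N[1],\ N\in\CN\},\\
\CJ'(X,Y)&=\{f\mid fx\in[\CN]\text{ for all }x\colon N[-1]\to X,\ N\in\CN\}.
\end{align*}
Ogawa's relative structure is $\BE_\CN(Z,X)=\{\delta\colon Z\to X[1]\mid\delta\in\CJ,\ \delta[-1]\in\CJ'\}$. Let $\SN$ be the class of morphisms $s$ lying in a triangle $E\xto{e}X\xto{s}Y\xto{g}E[1]$ with $e,g\in[\CN]$. Let
\[
Q\colon\CT\to\CB:=\CT/\CN
\]
be the localization at $\SN$. We identify the objects of $\CT$ and $\CB$.

\begin{fact}[{\cite[Section~2]{Oga24}, \cite[Section~3]{NOS22}; see also \cite[Sections~2.2 and~2.5]{MNO26}}]\label{fact:loc}\leavevmode
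\begin{enumerate}
\item The image of $\SN$ in $\CT/[\CN]$ is a multiplicative system with localization $\CB$. The morphism $Qs$ is invertible if and only if $s\in\SN$.
\item Each $s\in\SN$ is a composite $rl$ of members of $\SN$, where $l$ has cone in $\CN$ and $r$ has cocone in $\CN$.
\item $(\CT,\BE_\CN,\fs_\CN)$ and $\CB$ are extriangulated, and $Q$ is exact. The conflations of $\CB$ are the sequences isomorphic to images of $\fs_\CN$-conflations.
\end{enumerate}
\end{fact}

Thus every morphism of $\CB$ has the form $Qf$ up to an isomorphism of its source, and also up to an isomorphism of its target. Much of the next lemma is in \cite{Oga24}; we include the proof.

\begin{lemma}\label{lem:basic}
Let $Z[-1]\xto{u}X\xto{f}Y\xto{g}Z$ be a triangle. The following statements and their duals hold.
\begin{enumerate}
\item $Qf=0$ if and only if $f\in[\CN]$.
\item $Qf$ is epic if and only if $g\in[\CN]$.
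\item If $Z\in\CN$, then $Qf$ is a cokernel of $Qu$.
\item A homological functor vanishing on $\CN$ factors through $Q$. The induced functor preserves epimorphisms and sends conflations to sequences exact in the middle.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $g$ factors through $g_1\colon Y\to N$ with $N\in\CN$, and that $\phi f\in[\CN]$. Take a triangle $X'\xto{f'}Y\xto{g_1}N$. Then $f'$ factors through $f$, so $\phi f'$ factors through some $a\colon X'\to N'$ with $N'\in\CN$. Hence $\phi$ factors through the homotopy pushout of $f'$ and $a$, which lies in $\CN*\CN=\CN$. So $f$ is epic in $\CT/[\CN]$ whenever $g\in[\CN]$. This applies to the members of $\SN$, and (1) and (2) follow by the calculus of fractions.

For (3), let $\phi\colon X\to W$ satisfy $\phi u\in[\CN]$. In a triangle $Z[-1]\xto{\phi u}W\xto{s}W'\to Z$ we have $s\in\SN$, and $s\phi$ factors through $f$. Together with (2) this gives (3). A functor as in (4) inverts $\SN$, so (4) follows from (2) and Fact~\ref{fact:loc}(3).
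\end{proof}

An ideal is \emph{saturated} if, for every triangle $X\xto{f}Y\xto{g}Z$, it contains $\phi\colon Y\to W$ whenever it contains $g$ and $\phi f$. The following lemma is known \cite{Bel00,Kra05}.

\begin{lemma}\label{lem:sat}
A saturated ideal is the class of morphisms annihilated by some homological functor.
\end{lemma}
\begin{proof}
In the abelian category of finitely presented functors on $\CT$, the representable functors are projective and injective, and every object is the image $I(f)$ of some $\CT(-,f)$. If $I(f')$ is a subobject or a quotient of $I(f)$, then $f'=bfa$ for some $a,b$. Any short exact sequence with middle term $I(\phi)$ has the form $0\to I(\phi f)\to I(\phi)\to I(g)\to0$ for a triangle $(f,g)$. So the $I(f)$ with $f$ in the ideal form a Serre subcategory. Compose the Yoneda functor with the Serre quotient.
\end{proof}

\begin{lemma}
There are homological functors $\Phi$ and $\Psi$ on $\CT$ which annihilate exactly $\CJ$ and $\CJ'$, respectively.
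\end{lemma}
\begin{proof}
By duality it suffices to show that $\CJ$ is saturated. Let $g,\phi f\in\CJ$ and $y\colon W\to N[1]$. Then $y\phi f$ factors through some $N'\to N[1]$ with $N'\in\CN$. Take a triangle $N'\to N[1]\xto{t}N''[1]$. Then $N''\in\CN$, and $Qt$ is monic by the dual of Lemma~\ref{lem:basic}(2). Since $ty\phi f=0$, the morphism $ty\phi$ factors through $g$, and so it lies in $[\CN]$. Hence $y\phi\in[\CN]$.
\end{proof}

Both functors descend to $\CB$. A triangle $X\xto{f}Y\xto{g}Z$ is an $\fs_\CN$-conflation if and only if $f$ is $\Psi$-monic and $g$ is $\Phi$-epic. The second condition says that $f$ is $\Phi^1$-monic. In particular, inflations of $\CB$ are $\Psi$-monic and deflations are $\Phi$-epic. Put
\[
\CK_j=\{X\mid\Phi_iX=0\text{ for }0\le i<j\},\qquad\CL_j=\{X\mid\Psi^iX=0\text{ for }0\le i<j\}.
\]
Explicitly, $X\in\CK_j$ means that every $X\to N[i]$ with $N\in\CN$ and $1\le i\le j$ factors through $\CN[i-1]$. Likewise $X\in\CL_j$ means that every $N[-i]\to X$ with $1\le i\le j$ factors through $\CN[1-i]$. Induction on $k$ in \Rig\ gives
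\begin{equation}\label{eq:rig}
\text{\Rig}\iff\CN\subset\CK_n\iff\CN\subset\CL_n.
\end{equation}

\begin{lemma}\label{lem:lift}
If $Qf\colon X\to Y$ is an inflation, then $\binom{f}{a}$ is an $\fs_\CN$-inflation for some $a\colon X\to N$ with $N\in\CN$.
\end{lemma}
\begin{proof}
Call $f$ \emph{good} if $\binom{f}{a}$ is $\Phi^1$-monic for some such $a$. Since $f$ is $\Psi$-monic, we must show that it is good. Comparing kernels shows that goodness depends only on the class modulo $[\CN]$, that it is preserved by composition, and that it passes from $uf$ to $f$. All $\fs_\CN$-inflations are good.

We claim that members of $\SN$ are good. Use Fact~\ref{fact:loc}(2). A morphism $l$ with cone in $\CN$ is $\Phi^1$-monic. For $r$, take a triangle $N\xto{e}X\xto{r}Y\to N[1]$ whose last morphism factors through some $N_1\to N[1]$ with $N_1\in\CN$. Complete this to a triangle $N\xto{b}N_2\to N_1\to N[1]$. Then $N_2\in\CN$, the morphism $b$ is $\Phi^1$-monic, and $b=ae$ for some $a$. So $\Phi^1a$ is monic on $\Img\Phi^1e=\Ker\Phi^1r$, which proves the claim.

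Now write $Qf=\beta\circ Qi\circ(Qt)^{-1}Qs$, with $i$ an $\fs_\CN$-inflation, $\beta$ invertible and $s,t\in\SN$. Push the conflation of $i$ out along $t$. The induced morphism of middle terms is invertible in $\CB$ by \cite[Corollary~3.6]{NP19}, so we may assume $t=1$. Write $\beta=(Qu)^{-1}Qv$ with $u,v\in\SN$. Then $uf-vis\in[\CN]$, so $f$ is good.
\end{proof}

\subsection{The quasi-triangulated structure}

\begin{definition}
We call $\CN$ \emph{approximable} if every $X\in\CT$ admits a $\Psi$-epic morphism $N[-1]\to X$ and a $\Phi$-monic morphism $X\to N'[1]$ with $N,N'\in\CN$. Since $\Phi$ and $\Psi$ vanish on $\CN$, this is equivalent to $\CT=\CN[-1]*\CL_1=\CK_1*\CN[1]$.
\end{definition}

\begin{theorem}\label{thm:qt}
If $\CN$ is functorially finite, then it is approximable. If $\CN$ is approximable, then $\CB$ is quasi-triangulated, and the following statements and their duals hold.
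\begin{enumerate}
\item The inflations of $\CB$ are the $\Psi$-monic morphisms.
\item Every $X$ fits into a triangle $N[-1]\to X\xto{\lambda}L\to N$ with $N\in\CN$, such that $Q\lambda$ is a $1$-epimorphism and $L\to0$ is an inflation in $\CB$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $N[-1]\to X$ is a right $\CN[-1]$-approximation, then the morphism from $X$ to its cone lies in $\CJ'$. So the approximation is $\Psi$-epic. With the dual, this proves the first claim.

Let $\CN$ be approximable. Each $X$ has a $\Phi^1$-monic morphism $a\colon X\to N$ with $N\in\CN$. If $f\colon X\to Y$ is $\Psi$-monic, then $\binom{f}{a}$ is an $\fs_\CN$-inflation. This proves (1).

Given any $f\colon X\to Y$ in $\CT$, take a triangle $E\xto{e}X\xto{f}Y$, a $\Psi$-epic morphism $u\colon N[-1]\to E$, and a triangle $N[-1]\xto{eu}X\xto{p}D\to N$. Then $f=ip$ for some $i$. The morphism $\Psi p$ is epic with kernel $\Img\Psi e=\Ker\Psi f$. Hence $i$ is $\Psi$-monic, and $Qi$ is an inflation.

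Suppose $ja=b\circ Qp$ in $\CB$, with $j$ an inflation. Then $\Psi$ annihilates $a\circ Q(eu)$. A morphism in $\CJ'$ with source $N[-1]$ lies in $[\CN]$, so $a\circ Q(eu)=0$. By Lemma~\ref{lem:basic}(3), $a$ factors through the epimorphism $Qp$. Thus $Qp\in\SP$.

By duality $\CB$ has factorizations, and Theorem~\ref{thm:recognition} applies. The case $Y=0$ gives (2).
\end{proof}

\subsection{A sufficient condition for being abelian \texorpdfstring{$n$}{n}-truncated}

\begin{lemma}\label{lem:shift}
Suppose that $\CB$ is quasi-triangulated. Let $X\to L$ be a $1$-epimorphism such that $L\to0$ is an inflation, and let $F$ be a homological functor vanishing on $\CN$ and $\CN[1]$. Then $F(\Sigma X)\cong F^1L$, and this is a quotient of $F^1X$.
\end{lemma}
\begin{proof}
The conflation $L\to0\to\Sigma X$ is isomorphic in $\CB$ to a triangle whose middle term lies in $\CN$. Apply $F$ to that triangle, and use Lemma~\ref{lem:basic}(4) for $F$ and $F^1$.
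\end{proof}

\begin{lemma}\label{lem:final}
Suppose that $\CB$ is quasi-triangulated, and that $H$ is a homological functor with the following properties.
\begin{enumerate}[(i)]
\item $\CN=\{X\mid H_iX=0\text{ for }0\le i<n\}$.
\item The deflations of $\CB$ are the $H$-epic morphisms.
\item Each $X$ has a $1$-epimorphism $\lambda\colon X\to L$ such that $L\to0$ is an inflation and $H_i\lambda$ is invertible for $0\le i\le n-2$.
\end{enumerate}
Then $\Sigma^n=0$, and the deflations are the $n$-epimorphisms.
\end{lemma}
\begin{proof}
By (ii), $H_0\Sigma X=0$. By (iii) and Lemma~\ref{lem:shift}, $H_i\Sigma X\cong H_{i-1}X$ for $1\le i<n$. So $\Sigma^n=0$ by (i), and deflations are $n$-epimorphisms by Fact~\ref{fact:qt}(3).

Let $f=ip$ be an $n$-epimorphism with standard triangle \eqref{eq:std}. By Fact~\ref{fact:qt}(2), $HZ\cong H_{n-1}\Sigma^{n-1}Z=0$. So $i$ is $H$-epic. The epimorphism $p$ is also $H$-epic, and hence $f$ is a deflation.
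\end{proof}

\begin{theorem}\label{thm:suff}
If $\CN$ satisfies \Rig\ and \Gen, then $\CN$ is approximable and $\CT/\CN$ is abelian $n$-truncated.
\end{theorem}
\begin{proof}
By \Gen, any $X$ is a summand of an object $M$ in a triangle $N[-1]\to M\to M'$, with $N\in\CN$ and $M'\in\CN_0^{n-1}$. By \eqref{eq:rig} we have $\Psi M'=0$, so the composite $N[-1]\to M\to X$ is $\Psi$-epic. With the dual, $\CN$ is approximable, and Theorem~\ref{thm:qt} applies.

We claim that $\CK_n=\CN$. Let $X\in\CK_n$, and let $X\to M$ be a morphism with $M\in\CN_0^k$ and $1\le k\le n$. Take a triangle $M'\to M\to N[k]$ with $M'\in\CN_0^{k-1}$ and $N\in\CN$. The composite $X\to N[k]$ factors through some $N'[k-1]\to N[k]$ with $N'\in\CN$. So $X\to M$ factors through the homotopy pullback of $M$ and $N'[k-1]$ over $N[k]$. This object lies in $\CN_0^{k-1}*\CN[k-1]=\CN_0^{k-1}$. By induction, a split monomorphism from $X$ to an object of $\CN_0^n$ factors through $\CN$. So $X\in\CN$, and the claim follows from \eqref{eq:rig}.

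Hence $H=\Phi$ satisfies (i) of Lemma~\ref{lem:final}, and it satisfies (ii) by the dual of Theorem~\ref{thm:qt}(1). The morphism $\lambda$ of Theorem~\ref{thm:qt}(2) satisfies (iii), because $\Phi_{i+1}N=0=\Phi_iN$ for $0\le i\le n-2$. Lemma~\ref{lem:final} and its dual finish the proof.
\end{proof}

\subsection{Necessary conditions}\label{ss:nec}
In this subsection $\CB$ is assumed to be abelian $n$-truncated. We write $\Img\Sigma^j$ for the essential image of $\Sigma^j$, and $\Ker\Sigma^j$ for the class of objects it annihilates. Each statement below has a dual, which we also use.

The left adjoint $\Sigma^{n-1}$ preserves epimorphisms, so epimorphisms are deflations. By Theorem~\ref{thm:recognition}, $\Img\Sigma$ consists of the objects $K$ for which $0\to K$ is a deflation. It therefore equals $\Ker\Sigma^{n-1}$. More generally,
\begin{equation}\label{eq:imker}
\Img\Sigma^j=\Ker\Sigma^{n-j}\qquad(0\le j\le n).
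\end{equation}
Indeed, if $\Sigma^{n-j}X=0$ with $j\ge1$, then $X\cong\Sigma X'$ with $\Sigma^{n-j+1}X'=0$, and we use induction on $j$.

The $1$-monomorphism $\kappa_W$ is an inflation. So each $W$ fits into a conflation
\begin{equation}\label{eq:trunc}
W^r\xto{\kappa_W}W\to W_0,\qquad W^r\in\Img\Sigma,\quad W_0\in\Ker\Omega.
\end{equation}
Here $\Omega W_0=0$ follows from the long exact sequence of the left triangle, since $\kappa_W$ is monic and $\Omega\kappa_W$ is invertible.

\begin{lemma}\label{lem:HG}
There are homological functors $H$ and $G$ vanishing on $\CN$ such that the deflations of $\CB$ are the $H$-epic morphisms and the inflations are the $G$-monic morphisms. Moreover, $Hf=0$ implies $\Phi f=0$, $Gf=0$ implies $\Psi f=0$, and
\begin{equation}\label{eq:E}
\BE_\CN(Z,X)=\{\delta\mid H\delta=0=G(\delta[-1])\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\widetilde\CJ$ be the ideal of morphisms $f$ such that $Qf$ factors through $\Img\Sigma$. For a triangle $X\xto{f}Y\xto{g}Z$, we claim that $Qf$ is a deflation if and only if $g\in\widetilde\CJ$. A deflation has a weak cokernel with target in $\Img\Sigma$, which gives one implication.

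Conversely, let $Qg$ factor through $c\colon Y\to K$ with $K\in\Img\Sigma$. By the dual of (E2) there is a conflation $E\to Y\xto{c}K$, and we may assume that its first morphism is $Qe$. By the dual of Lemma~\ref{lem:rot}(2), $Qe$ is a deflation. Since $Q(ge)=0$, the morphism $ge$ factors through some $E\to N$ with $N\in\CN$. Take a triangle $E'\xto{t}E\to N$. Then $Qt$ is epic, so $Q(et)$ is a deflation. As $get=0$, the morphism $et$ factors through $f$. By Lemma~\ref{lem:cancel}, $Qf$ is a deflation.

Next let $g,\phi f\in\widetilde\CJ$, where $\phi\colon Y\to W$. Let $q\colon W\to W_0$ be as in \eqref{eq:trunc}. By adjunction $\CB(\Img\Sigma,W_0)=0$, so $q\circ Q(\phi f)=0$. Then $q\circ Q\phi$ factors through the above weak cokernel of the deflation $Qf$, and so it vanishes. Thus $Q\phi$ factors through $W^r$. Hence $\widetilde\CJ$ is saturated, and Lemma~\ref{lem:sat} provides $H$. Since deflations are $\Phi$-epic, $\Phi$ vanishes on $\Img\Sigma$, so $\widetilde\CJ\subset\CJ$. The functor $G$ is obtained dually.

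These implications give $\supset$ in \eqref{eq:E}. The inclusion $\subset$ holds because $Q$ is exact.
\end{proof}

\begin{lemma}\label{lem:window}
For $0\le j\le n$ we have
\begin{equation}\label{eq:window}
\Img\Sigma^j=\{X\mid H_iX=0\text{ for }0\le i<j\},\qquad
\Img\Omega^j=\{X\mid G^iX=0\text{ for }0\le i<j\}.
\end{equation}
Moreover, $G$ and $H_{n-1}$ annihilate the same objects.
\end{lemma}
\begin{proof}
Let $1\le m\le n$, and suppose that $H_i$ and $G^i$ vanish on $\CN$ for $0\le i<m$. This is true for $m=1$. We first prove \eqref{eq:window} for $j\le m$, by induction on $j$.

We have $H_0\Sigma X=0$, and by Lemma~\ref{lem:shift} the object $H_i\Sigma X$ is a quotient of $H_{i-1}X$ for $1\le i<m$. This gives $\subset$ in the first equality. Conversely, if $H_0K=0$, there is a conflation $L\to0\to K$. Then $K\cong\Sigma L$ and $H_iK\cong H_{i-1}L$ for $1\le i<m$. This gives $\supset$. The second equality is dual.

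In particular $\Img\Omega^m\subset\CL_m$, by Lemma~\ref{lem:HG}. For $N\in\CN$, a morphism from $N[-m]$ to an object of $\CL_m$ factors successively through $\CN[1-m],\dots,\CN$. By the calculus of fractions $\CB(N[-m],\Img\Omega^m)=0$, that is, $\Sigma^m(N[-m])=0$. If $m<n$, it follows that $N[-m]\in\Ker\Sigma^{n-1}=\Img\Sigma$, so $H_mN=0$. Dually $G^mN=0$. Induction on $m$ now proves \eqref{eq:window}.

Suppose $G^{n-1}X=0$. Repeated use of Lemma~\ref{lem:shift} gives $G(\Sigma^{n-1}X)=0$. So $\Sigma^{n-1}X\to0$ is an inflation, and its cone is $\Sigma^nX=0$. Hence $\Sigma^{n-1}X=0$, and $HX=0$. After a shift, this says that $GX=0$ implies $H_{n-1}X=0$. The converse is the dual statement.
\end{proof}

\begin{theorem}\label{thm:nec}
If $\CT/\CN$ is abelian $n$-truncated, then \Rig\ holds. If moreover $\CN$ is approximable, then $\CK_n=\CL_n=\CN$, $\CL_1=\CN_0^{n-1}$ and $\CT=\CN_0^n$.
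\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:HG} and~\ref{lem:window}, $\CN=\Img\Sigma^n\subset\CK_n$. This is \Rig.

Let $\CN$ be approximable. By Theorem~\ref{thm:qt}(1), $\Psi X=0$ if and only if $X\to0$ is an inflation, that is, if and only if $GX=0$. So $\CL_n=\Img\Omega^n=\CN$, and dually $\CK_n=\CN$.

Every $X$ fits into a triangle $N\to X\to X_1[1]$ with $N\in\CN$ and $X_1\in\CL_1$. For any such triangle and $0\le j<n$,
\begin{equation}\label{eq:iterate}
X\in\CL_j\ \Longrightarrow\ X_1\in\CL_{j+1},
\end{equation}
by the exact sequences $\Psi^{i-1}X\to\Psi^iX_1\to\Psi^iN=0$ for $1\le i\le j$. Thus $\CL_j\subset\CN*\CL_{j+1}[1]$. Iterating gives $\CT=\CL_0=\CN_0^n$ and $\CL_1\subset\CN_0^{n-1}$. The reverse inclusion follows from \eqref{eq:rig}.
\end{proof}

\subsection{A criterion without finiteness}

\begin{lemma}\label{lem:object}
Let $F$ be a homological functor such that every object has an $F$-monic morphism to an object annihilated by $F_1$. Then every morphism annihilated by $F$ factors through an object annihilated by $F$.
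\end{lemma}
\begin{proof}
Let $F\phi=0$ and take a triangle $V\xto{\phi}W\xto{w}W'$. Choose an $F$-monic morphism $w'\colon W'\to W''$ with $F_1W''=0$. Then $w'w$ is $F$-monic, so $F$ annihilates its cocone. As $w'w\phi=0$, the morphism $\phi$ factors through this cocone.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $n\ge2$. Then $\CT/\CN$ is abelian $n$-truncated if and only if there is a homological functor $H$ satisfying conditions \textup{(H1)} and \textup{(H2)} of Theorem~\ref{B}.
\end{theorem}
\begin{proof}
\emph{Necessity.} Take $H$ and $G$ from Lemma~\ref{lem:HG}. Lemma~\ref{lem:window} and the dual of \eqref{eq:imker} give
\[
\CT_{\ge j}=\Img\Sigma^j,\qquad\CT_{<j}=\Img\Omega^{n-j}=\Ker\Omega^j.
\]
So $\CN=\CT_{\ge n}$. The first half of (H2) follows by adjunction and Lemma~\ref{lem:basic}(1). The conflation \eqref{eq:trunc} and its dual give conflations $X'\to X\to X''$ in $\CB$ with $X'\in\CT_{\ge j}$ and $X''\in\CT_{<j}$, for $j=1$ and $j=n-1$. We may assume that the first morphism comes from $\CT$. Lemma~\ref{lem:lift} then gives the triangles required in (H2).

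Since $n\ge2$, the functor $H_1$ vanishes on $\CT_{<1}$ and $G^1$ vanishes on $\CT_{\ge n-1}$. By these triangles, Lemma~\ref{lem:object} applies to $H$ and its dual applies to $G$. As $G$ and $H_{n-1}$ annihilate the same objects, they therefore annihilate the same morphisms. Now \eqref{eq:E} completes the proof of (H1).

\smallskip
\emph{Sufficiency.} The hypotheses are self-dual, with $H_i$ corresponding to $H_{n-1-i}$. The functors $H_0,\dots,H_{n-1}$ descend to $\CB$, so $\CB(\CT_{\ge j},\CT_{<j})=0$ for $j\in\{1,n-1\}$. By (H1), each conflation $X\to Y\to Z$ of $\CB$ induces an exact sequence
\[
0\to H_{n-1}X\to H_{n-1}Y\to H_{n-1}Z\to H_{n-2}X\to\cdots\to H_0Y\to H_0Z\to0.
\]
In (H2) we therefore have $H_iX'\cong H_iX$ for $j\le i<n$, and $H_iX\cong H_iX''$ for $0\le i<j$.

\textbf{Step 1.} \emph{If $H_{n-1}L=0$, then $L\to0$ is an inflation. Dually, if $H_0K=0$, then $0\to K$ is a deflation.}
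By (H2) for $j=1$ there is $w\colon X'\to L[1]$ with $H_0X'=0$ and $H_iw$ invertible for $1\le i<n$. Take a triangle $L\to M\to X'\xto{w}L[1]$. The morphism $H_iw$ is monic for $0\le i<n$ and epic for $1\le i\le n$. So $M\in\CT_{\ge n}=\CN$. Moreover $H_0w=0=H_nw$, so this triangle is an $\fs_\CN$-conflation.

\textbf{Step 2.} \emph{A morphism of $\CB$ is zero if its target is in $\CT_{<1}$ and $H_0$ annihilates it. Dually, it is zero if its source is in $\CT_{\ge n-1}$ and $H_{n-1}$ annihilates it.}
We may assume that the morphism comes from $\CT$. By (H2) and $n\ge2$, Lemma~\ref{lem:object} applies to $H$. So the morphism factors through $\CT_{\ge1}$, and hence it vanishes in $\CB$.

\textbf{Step 3.} \emph{If $K\xto{u}X\xto{p}D$ is a conflation with $K\in\CT_{\ge n-1}$, then $p\in\SP$.}
We may assume that it comes from a triangle with last morphism $\delta\colon D\to K[1]$. Then $K[1]\in\CT_{<1}$ and $H_0\delta=0$. So $\delta\in[\CN]$ by Step~2, and $p$ is epic. If $ja=bp$ with $j$ an inflation, then $H_{n-1}(au)=0$. By Step~2 we have $au=0$, so $a$ factors through $p$.

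For the last two steps, let $f\colon X\to Y$ be a morphism of $\CB$. Take conflations $K\xto{u}X\to L$ and $K'\xto{u'}Y\to L'$ as in (H2) for $j=n-1$. Since $\CB(K,L')=0$, we have $fu=u'k$ for some $k$. As $n\ge2$, we have $H_0K'=0$. By Step~1 and the dual of (E2), there is a conflation $E\xto{e}K\xto{k}K'$. The morphism $H_{n-1}(ue)$ is then a kernel of $H_{n-1}f$.

\textbf{Step 4.} \emph{If $f$ is $H_{n-1}$-monic, then it is an inflation.}
In this case $H_{n-1}E=0$, so $E\to0$ is an inflation by Step~1. By Lemma~\ref{lem:rot}(2), $k$ is an inflation, and hence so is $fu$. Since $L\to0$ is an inflation by Step~1, Lemma~\ref{lem:rot}(3) shows that $f$ is an inflation.

\textbf{Step 5.} \emph{Factorization.}
By (H2) there is an inflation $u_0\colon K_0\to E$ with $K_0\in\CT_{\ge n-1}$ and $H_{n-1}u_0$ invertible. Take a conflation $K_0\xto{ueu_0}X\xto{p}D$. Then $p\in\SP$ by Step~3. Since $fue=u'ke=0$, we can write $f=ip$. The morphism $H_{n-1}p$ is epic with kernel $\Ker H_{n-1}f$. So $i$ is $H_{n-1}$-monic, and it is an inflation by Step~4.

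By duality and Theorem~\ref{thm:recognition}, $\CB$ is quasi-triangulated. The functor $H$ satisfies (i) of Lemma~\ref{lem:final} by (H1), and (ii) by the dual of Step~4. The deflation $X\to L$ above satisfies (iii), by Steps~1 and~3. Lemma~\ref{lem:final} and its dual complete the proof.
\end{proof}

\subsection{Comparison with \texorpdfstring{$n$}{n}-cotorsion pairs}
An \emph{$n$-cotorsion pair} \cite{HZ22} is a pair $(\CU,\CV)$ of subcategories closed under summands such that $\CT(\CU,\CV[k])=0$ for $1\le k\le n$ and $\CT=\CU*\CV_1^n=\CU_{-n}^{-1}*\CV$. Put $\CW=\CU\cap\CV$. By \cite[Lemma~2.1.6]{MNO26},
\begin{equation}\label{eq:UV}
\CU\subset\CU[-1]*\CW,\qquad\CV\subset\CW*\CV[1].
\end{equation}
The subcategory $\add(\CU*\CV)$ is extension-closed, and the heart is equivalent to $\CT/\add(\CU*\CV)$ as an extriangulated category \cite[Theorem~2.5.7]{MNO26}. The proof of that equivalence does not use the pretriangulated structure of the heart.

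\begin{corollary}\label{cor:cotorsion}
For any $n$-cotorsion pair, $\CN=\add(\CU*\CV)$ satisfies \Rig\ and \Gen. Hence its heart is abelian $n$-truncated, and the resulting structure is that of \cite[Theorem~2.4.15]{MNO26}.
\end{corollary}
\begin{proof}
\Gen\ is clear. Let $0\le i<n$. A morphism from $\CU[-i]$ to $\CN[1]$ factors through $\CU[1]\subset\CU*\CW[1]$, and hence through $\CU$. So $\CU[-i]\subset\CK_1$. By \eqref{eq:UV}, we also have $\CV[-i]\subset\CW[-i]*\cdots*\CW[-1]*\CV\subset\CK_1$, because $\CK_1$ is closed under extensions and contains $\CN$. As $\CK_1$ is also closed under summands, $\CN[-i]\subset\CK_1$. This is \Rig\ by \eqref{eq:rig}. Now apply Theorem~\ref{thm:suff} and the uniqueness in Theorem~\ref{thm:recognition}.
\end{proof}

\begin{corollary}\label{cor:converse}
Let $\CT$ be Krull--Schmidt and $\CN$ functorially finite. Then $\CT/\CN$ is abelian $n$-truncated if and only if $\CN=\add(\CU*\CV)$ for some $n$-cotorsion pair $(\CU,\CV)$.
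\end{corollary}
\begin{proof}
One implication is Corollary~\ref{cor:cotorsion}. For the other, Theorem~\ref{thm:nec} shows that $\CN_1^n=\CL_1[1]$ is closed under extensions and summands. It is covariantly finite, since the operation $*$ preserves covariant finiteness \cite{Che09}. By Wakamatsu's lemma \cite[Proposition~2.3]{IY08}, $\CT=\CU*\CN_1^n$, where $\CU=\{U\mid\CT(U,\CN_1^n)=0\}$. We have $\CU\subset\CK_n=\CN$. Iterating \eqref{eq:iterate} with triangles whose first term is in $\CU$ gives $\CT=\CU_0^{n-1}*\CN[n]$. So $(\CU,\CN)$ is an $n$-cotorsion pair, and $\add(\CU*\CN)=\CN$.
\end{proof}

The first example below shows that Theorem~\ref{thm:suff} reaches beyond $n$-cotorsion pairs. The second shows that Theorem~\ref{thm:criterion} reaches beyond Theorem~\ref{thm:suff}.

\begin{example}\label{ex:perf}
Let $C$ be a projective scheme over a field, and let $\CT$ be the category of perfect complexes in $\CD=\CD^{\rm b}(\operatorname{coh}C)$. Let $\CN\subset\CT$ consist of the complexes with no cohomology in degrees $0,\dots,n-1$.

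For $F\in\CD$ and $m\ll0$, the brutal truncation of a locally free resolution gives a morphism from a perfect complex to $F$ with cone in $\CD^{\le m}$. Call this an approximation of $F$. For perfect $P$ we have $\Hom(P,\CD^{\le m})=0$ when $m\ll0$.

Given $P\in\CT$, approximate $\tau^{\le-1}P$ by $P'$ and form a triangle $P'\to P\to P''$. Then $P'\in\CD^{\le-1}\cap\CT\subset\CN$ and $P''\in\CN[n]$, which proves \Gen. Now let $P\in\CN$ and $0\le i<n$. Then $P''[-i]\in\CN$ and $P'[-i]\in\CD^{\le n-2}$. A morphism $P'[-i]\to N[1]$ with $N\in\CN$ factors through $\tau^{\le-2}(N[1])$. It therefore factors through an approximation of this complex, which lies in $\CN$. So $P[-i]\in\CK_1$, which proves \Rig. Thus $\CT/\CN$ is abelian $n$-truncated.

The truncation $\tau=\tau^{\ge0}\tau^{\le n-1}$ induces an equivalence from $\CT/\CN$ to the $n$-extended heart $\CD^{\ge0}\cap\CD^{\le n-1}$. Indeed, it inverts $\SN$, and it is dense by approximation. Given $P_1,P_2\in\CT$, let $s_1\colon\widetilde P_1\to P_1$ come from an approximation of $\tau^{\le n-1}P_1$. Then choose $s_2\colon P_2\to P_2''$ as above, with $m\ll0$. Both morphisms lie in $\SN$, and $\tau$ induces a bijection $\Hom(\widetilde P_1,P_2'')\cong\Hom(\tau P_1,\tau P_2)$. So the induced functor is full. If $\tau f=0$, then $s_2fs_1=0$, so it is faithful.

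Now let $C$ be a nodal plane cubic, and suppose that $\CN=\add(\CU*\CV)$ for an $n$-cotorsion pair. By Serre duality $\Hom(P,P[1])$ is dual to $\Hom(P,P)$ for perfect $P$, so $\CW=0$. By \eqref{eq:UV}, $\CU[1]\subset\CU$ and $\CV[-1]\subset\CV$. Hence $\CU\subset\CD^{\le-1}$ and $\CV\subset\CD^{\ge n}$. The equality $\CT=\CU*\CV_1^n$ then says that $\tau^{\ge0}$ preserves perfect complexes. This fails for a locally free presentation of the residue field at the node. So $\CN$ comes from no $n$-cotorsion pair.
\end{example}

\begin{example}\label{ex:stone}
Let $n\ge2$. Let $S$ be the compactification of the discrete space $\mathbb N\times\mathbb Z/2n$ by points $\infty_i$ ($i\in\mathbb Z/n$), where $\infty_i$ is the limit of $\mathbb N\times\{i,i+n\}$. Adding $1$ to the indices in $\mathbb Z/2n$ and $\mathbb Z/n$ defines a homeomorphism $\sigma$ of $S$. The ring of locally constant functions from $S$ to a field is von Neumann regular. Its finitely generated projective modules form an abelian category $\CT$ in which all short exact sequences split. Give $\CT$ the split triangulation whose shift satisfies $(X[1])_{\sigma s}=X_s$ on stalks.

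Let $HX=(X_{(a,0)})_{a\in\mathbb N}$, so that $H_iX=(X_{(a,i)})_{a\in\mathbb N}$, and put $\CN=\CT_{\ge n}$. Supports are open and closed, so $\CN$ consists of the objects with finite support in $\mathbb N\times\{n,\dots,2n-1\}$. A morphism lies in $[\CN]$ exactly when its image is in $\CN$. Testing with objects supported at one point shows that $\CJ$ and $\CJ'$ are the annihilators of $H_0$ and $H_{n-1}$. This gives (H1).

The image of a morphism from $\CT_{\ge j}$ to $\CT_{<j}$ lies in $\CN$. Decomposing $S$ by residues modulo $n$ splits every object as $X'\oplus X''$ with $X'\in\CT_{\ge j}$ and $X''\in\CT_{<j}$. This gives (H2), so $\CT/\CN$ is abelian $n$-truncated. However, every object of the thick subcategory generated by $\CN$ has finite support, so \Gen\ fails.
\end{example}

\end{document}
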